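\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}

\title{A shorter route to three consecutive primitive elements\\ in a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Cohen, Oliveira e Silva and Trudgian showed that exactly eleven finite fields of odd order lack
three consecutive primitive elements. Their proof is a reduction to finitely many fields followed
by a machine test. We give a simpler reduction, which leaves no more fields to test and needs no
case analysis or table of bounds. The test itself is not removed: we quote its outcome from their
work. For fields of order above $3\times10^{15}$ our proof uses no machine.
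\end{abstract}

\section{Introduction}

Let $q$ be an odd prime power. An element of $\F_q$ is primitive if it generates $\F_q^*$, and we
ask for $g\in\F_q$ such that $g,g+1,\ldots,g+n-1$ are all primitive. Carlitz~\cite{Carlitz} showed
that such a $g$ exists once $q$ is large in terms of~$n$. Cohen~\cite{Cohen} settled the case $n=2$,
and Jarso and Trudgian~\cite{JT} the case $n=4$. Our subject is the case $n=3$, for which Cohen,
Oliveira e Silva and Trudgian~\cite[Thm.\ 1]{COT} obtained

\begin{thm}\label{three}
Let $q$ be an odd prime power. There is no $g\in\F_q$ with $g$, $g+1$ and $g+2$ all primitive if
and only if
\[
  q\in\{3,\,5,\,7,\,9,\,13,\,25,\,29,\,61,\,81,\,121,\,169\}.
\]
\end{thm}

Write $\omega(m)$ for the number of distinct primes dividing~$m$. The argument in~\cite{COT} counts
`$e$-free' elements by Vinogradov's formula and combines several such counts into a sieve criterion.
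It disposes of $\omega(q-1)\geq50$, then of each value from $14$ to $49$, and computes a bound on $q$
for each of the thirteen values that remain. About $1.35\times10^9$ integers are then enumerated to
find the fields that must be tested.

We simplify this in two ways. First, we do not count primitive elements. We sum one explicit
function that can be positive only at the elements we seek. This yields a slightly more general
criterion in a few lines, without $e$-free elements, M\"obius inversion or comparisons between
counts. Second, we observe that failure of the criterion persists when a repeated prime factor, or a
largest prime factor exceeding $64$, is removed from $q-1$. All failures can therefore be grown from
the divisors of $2\cdot3\cdots61$ by one recursion, which needs no bound on $q$ or $\omega(q-1)$ as
input.

The simplification stops at the final test, and in this respect we fall short of an independent
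proof of Theorem~\ref{three}. The fields left by the criterion must still be examined by machine,
and we have not rerun that computation. We show that all of them were among the fields examined
in~\cite{COT}, and we quote the outcome. No other result of~\cite{COT} is used. With no machine
computation we prove

\begin{thm}\label{large}
If $q$ is an odd prime power and $q>3\times10^{15}$, then $\F_q$ has three consecutive primitive
elements.
\end{thm}

The corresponding bound in~\cite[Table 1]{COT} is $3.49\times10^{15}$.

Treating the small primes by a product and the large ones by a union bound is the idea of the prime
sieve of Cohen and Huczynska~\cite{CH}. It is used in~\cite{COT}, and we keep it; see
\cite{BP,ZW} for recent general and weighted forms. Our weight for the small primes is a Riesz
product, a classical device in harmonic analysis. The closest relative of our recursion is the prime
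divisor tree of McGown, Trevi\~no and Trudgian~\cite{MTT}, which is applied in~\cite{JT} to one value
of $\omega(q-1)$ at a time.

Sections~\ref{chars} and~\ref{sieve} establish the criterion. Section~\ref{bound} deduces
Theorem~\ref{large}; it is not needed for Theorem~\ref{three}, which is treated in
Section~\ref{search}.

\section{A character sum estimate}\label{chars}

Let $p$ be the characteristic of $\F_q$ and let $3\leq n\leq p$. Put $k=n\,\omega(q-1)$. List the
pairs $(l,i)$, where $l$ is a prime factor of $q-1$ and $0\leq i<n$, as
$(l_1,i_1),\ldots,(l_k,i_k)$ with $l_1\leq\cdots\leq l_k$. Fix a multiplicative character $\psi$ of
order $q-1$, with $\psi(0)=0$. On the set $X=\F_q\setminus\{0,-1,\ldots,-(n-1)\}$ define
\[
  z_j(g)=\psi(g+i_j)^{(q-1)/l_j}\qquad(1\leq j\leq k).
\]
This is an $l_j$-th root of unity, and it equals $1$ exactly when $g+i_j$ is an $l_j$-th power.
Hence
\begin{equation}\label{detect}
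  g,\ldots,g+n-1\text{ are all primitive}\quad\Longleftrightarrow\quad
  z_j(g)\neq1\text{ for every }j.
\end{equation}

We use Weil's theorem in the following form~\cite[Thm.\ 5.41]{LN}. If $\chi$ is a multiplicative
character of order $d>1$, and $f\in\F_q[x]$ is monic, is not the $d$-th power of a polynomial, and has
exactly $n$ distinct roots in its splitting field, then
$\bigl|\sum_{g\in\F_q}\chi(f(g))\bigr|\leq(n-1)\sqrt q$. This gives

\begin{lem}\label{weil}
Suppose $a_1,\ldots,a_k$ are integers and $l_j\nmid a_j$ for some $j$. Then
\[
  \Bigl|\sum_{g\in X}z_1(g)^{a_1}\cdots z_k(g)^{a_k}\Bigr|\leq(n-1)\sqrt q.
\]
\end{lem}

\begin{proof}
The sum equals $\sum_{g\in\F_q}\psi(f(g))$, where $f(x)=\prod_{i=0}^{n-1}(x+i)^{c_i}$ and
\[
  c_i\equiv\sum_{j:\,i_j=i}a_j\,\frac{q-1}{l_j}\pmod{q-1},\qquad 1\leq c_i\leq q-1.
\]
A sum of fractions with distinct prime denominators is an integer only if each fraction is an
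integer. So some $c_i$ is less than $q-1$, and $f$ is not a $(q-1)$-th power.
\end{proof}

\section{A sieving inequality}\label{sieve}

We can pass directly to the criterion.

\begin{thm}\label{crit}
Suppose $3\leq n\leq p$ and $k=t+s$ with integers $t,s\geq0$. Suppose that
$\delta=1-\sum_{j>t}1/l_j$ is positive and that
\begin{equation}\label{cond}
  \sqrt q\geq(n-1)\,2^t\Bigl(2+\frac{s-1}{\delta}\Bigr).
\end{equation}
Then $\F_q$ has $n$ consecutive primitive elements.
\end{thm}

\begin{proof}
Consider the function
\[
  F=\prod_{j\leq t}\Bigl(1-\frac{z_j}{2}-\frac{z_j^{-1}}{2}\Bigr)\cdot
    \Bigl(\delta-\sum_{j>t}\frac1{l_j}\sum_{a=1}^{l_j-1}z_j^a\Bigr)
\]
on $X$. Each of the first $t$ factors equals $1-\operatorname{Re}z_j$, which is non-negative and
vanishes when $z_j=1$. By summing the geometric series, the last factor equals
$1-\#\{j>t:z_j=1\}$. Thus $F(g)>0$ only if $z_j(g)\neq1$ for every $j$. By~(\ref{detect}) it suffices
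to show that the sum of $F$ over $X$ is positive.

Multiply out. One term is the constant $\delta$. No index $j$ occurs in two factors, so every other
term is a multiple of a monomial to which Lemma~\ref{weil} applies. The absolute values of all the
coefficients add up to
\[
  A=2^t\Bigl(\delta+\sum_{j>t}\Bigl(1-\frac1{l_j}\Bigr)\Bigr)=2^t(2\delta+s-1).
\]
Using first $(n-1)\sqrt q>n$ and then~(\ref{cond}), we obtain
\[
  \sum_{g\in X}F(g)\geq\delta(q-n)-(A-\delta)(n-1)\sqrt q>\delta q-A(n-1)\sqrt q\geq0.\qedhere
\]
\end{proof}

\begin{rem}
The ordering of the pairs played no part in the proof. If the first $t$ pairs are taken to be those
whose prime divides a given divisor $e$ of $q-1$, one recovers \cite[Thm.\ 5]{COT}.
\end{rem}

From now on $n=3$. Condition~(\ref{cond}) makes sense with any positive even integer $m$ in place of
$q-1$. List the prime factors of $m$ in increasing order, writing each three times. For
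$0\leq s\leq3\omega(m)$ let $\delta_s(m)$ be $1$ minus the sum of the reciprocals of the last $s$
entries, and put
\begin{equation}\label{B}
  B(m)=\min_{s:\ \delta_s(m)>0}\ 4^{3\omega(m)-s+1}\Bigl(2+\frac{s-1}{\delta_s(m)}\Bigr)^2.
\end{equation}
Here $\delta_0=1$, and for $s\geq1$ an increase in $\delta_s$ cannot increase the corresponding term.
Call $m$ \emph{hard} if $m+1<B(m)$. By Theorem~\ref{crit},
\begin{equation}\label{reduce}
  \text{if $\F_q$ lacks three consecutive primitive elements, then $q-1$ is hard.}
\end{equation}

\section{\boldmath Application of Theorem~\ref{crit} for large $q$; proof of
Theorem~\ref{large}}\label{bound}

By~(\ref{reduce}) it is enough to show that $m+1<3\times10^{15}$ for every hard~$m$. Write
$\omega=\omega(m)$, and let $P_r$ denote the product of the $r$ smallest primes. We use the fact that
the $r$-th smallest prime factor of $m$ is at least the $r$-th prime. The sums below run over
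consecutive primes.

If $\omega\geq15$, then $\delta_{24}\geq1-3(\frac1{19}+\cdots+\frac1{47})>0.22$, so
$B(m)<46000\cdot64^{\omega-8}$. There are exactly eighteen primes below $64$, and
$P_{18}>1.17\times10^{23}$. Hence
\[
  m\geq P_\omega\geq P_{18}\cdot64^{\omega-18}>10^5\cdot64^{\omega-8},
\]
and $m$ is not hard. If $\omega=14$, then $\delta_{24}\geq1-3(\frac1{17}+\cdots+\frac1{43})>0.11$, so
\[
  B(m)<4^{19}\cdot212^2<1.3\times10^{16}<P_{14}\leq m,
\]
and again $m$ is not hard.

If $6\leq\omega\leq13$, take $s=3\omega-17\leq22$. Then
$\delta_s\geq1-\frac1{13}-3(\frac1{17}+\cdots+\frac1{41})>0.103$, so
$B(m)<4^{18}\cdot206^2<3\times10^{15}$. Finally, if $\omega\leq5$, then $s=0$ gives $B(m)\leq4^{16}$.
Theorem~\ref{large} follows.

\section{The remaining fields; proof of Theorem~\ref{three}}\label{search}

Taking $s=0$ in~(\ref{B}) shows that a hard $m$ satisfies $m<4\cdot64^{\omega(m)}$. Since
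$64^{\omega(m)}=O(\sqrt m)$, there are only finitely many hard numbers. To list them we use

\begin{lem}\label{descent}
Suppose $m$ is even, $l$ is prime and $ml$ is hard. Let $l_0$ be the largest prime factor of~$m$.
\begin{enumerate}
\item[(a)] If $l\mid m$, or if $l>\max(l_0,64)$, then $m$ is hard.
\item[(b)] If $r$ is a prime with $l_0<r<l$, then $mr$ is hard.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $l\mid m$, then $B(ml)=B(m)$ and the claim is clear. Otherwise
$\delta_s(ml)\geq\delta_s(m)$ for every $s\leq3\omega(m)$, and $\omega(ml)=\omega(m)+1$. Therefore
\[
  67m\leq ml<B(ml)\leq64B(m).
\]
The list for $m$ begins $2,2,2$, so $\delta_s(m)>0$ forces $3\omega(m)-s\geq2$. Hence $B(m)\geq64$, and
$m+1<\frac{64}{67}B(m)+1<B(m)$.

(b) We have $\omega(mr)=\omega(ml)$ and $\delta_s(mr)\leq\delta_s(ml)$ for every $s$. Hence
$mr+1<ml+1<B(ml)\leq B(mr)$.
\end{proof}

This leads to Algorithm~\ref{alg}, in which $P=2\cdot3\cdots61$ is the product of the primes
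below~$64$. To \emph{test} $q$ is to run through $g\in\F_q$ until $g$, $g+1$ and $g+2$ are all
primitive, and to print $q$ if this never happens.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwFunction{Visit}{Visit}
\SetKwProg{Fn}{Function}{}{}
\caption{The odd $q$ for which $\F_q$ lacks three consecutive primitive elements.\label{alg}}
\Fn{\Visit{$m,l$}}{
  \lIf{$m$ is not hard}{\Return false}
  \lIf{$m+1$ is a prime power}{test $m+1$}
  \For{each prime $r\geq l$, in increasing order,}{
    \lIf{$r\mid m$}{\Visit{$mr,r$}}
    \lElseIf{$r>64$ and \Visit{$mr,r$} returns false}{\Return true}
  }
}
\lFor{each even divisor $d$ of $P$}{\Visit{$d,2$}}
\end{algorithm}

\begin{lem}\label{correct}
Algorithm~\ref{alg} terminates, and it prints exactly the odd prime powers $q$ for which $\F_q$ lacks
three consecutive primitive elements.
\end{lem}

\begin{proof}
The hard numbers are bounded, so the recursion has bounded depth and every loop ends.
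By~(\ref{reduce}) it remains to show that every hard $m$ is visited.

Write $m=d\,r_1\cdots r_h$, where $d=\gcd(m,P)$ and $r_1\leq\cdots\leq r_h$ are primes. Put $r_0=2$
and $m_i=d\,r_1\cdots r_i$. Any $r_i$ below $64$ divides $d$. Thus $r_{i+1}$ either divides $m_i$ or
exceeds both $64$ and every prime factor of~$m_i$. By Lemma~\ref{descent}(a), all of
$m_h,m_{h-1},\ldots,m_0$ are hard.

The call $\mathtt{Visit}(m_0,r_0)$ is made in the last line. Suppose that $\mathtt{Visit}(m_i,r_i)$
is called, with $i<h$. Its loop can stop before reaching $r_{i+1}$ only at a prime $r$ with
\[
  r_i\leq r<r_{i+1},\qquad r>64,\qquad r\nmid m_i,
\]
for which $m_ir$ is not hard. Such an $r$ would exceed every prime factor of $m_i$, contrary to
Lemma~\ref{descent}(b). So $\mathtt{Visit}(m_{i+1},r_{i+1})$ is called, and by induction $m$ is visited.
\end{proof}

It remains to know the results of the tests, and here we rely on a published computation. Let
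$B^*(m)$ be the minimum in~(\ref{B}) taken only over those $s$ divisible by~$3$.

\begin{quote}
\textbf{Computation} (\cite[\S5]{COT}). The fields $\F_q$ with $q$ odd and $q\leq B^*(q-1)$, about
$1.8\times10^6$ in number, were searched directly. Each has three consecutive primitive elements,
apart from the eleven listed in Theorem~\ref{three}, which do not.
\end{quote}

Since $B\leq B^*$, every test made by Algorithm~\ref{alg} is one of these. The algorithm therefore
prints no other value of $q$, and Theorem~\ref{three} follows from Lemma~\ref{correct}.

\begin{rem}
Each hard $m$ is visited once, because the recursion preserves $\gcd(m,P)$ and multiplies by primes in
non-decreasing order. Its visit makes at most $\omega(m)+1\leq14$ calls on numbers that are not hard.
The hard numbers lie among the survivors counted in \cite[Table 2]{COT}, of which there are fewer than
$8.2\times10^6$. So Algorithm~\ref{alg} examines fewer than $1.3\times10^8$ integers, less than a
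tenth of the number enumerated there.
\end{rem}

\end{document}
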